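\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainlem}{Main Lemma}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{{\bf P}^1}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sW}{\mathsf W}
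\newcommand{\tC}{\widetilde C}
\newcommand{\hC}{\widehat C}
\newcommand{\pal}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Arbitrary spectral curves and the logarithmic derivatives\\ of their theta-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dubrovin expressed the logarithmic derivatives of the theta-function of the spectral curve of a matrix polynomial $W(z)$ through $W(z)$ itself. He assumed that the curve is smooth and that the leading coefficient of $W$ has distinct eigenvalues. We prove the formula for every matrix polynomial. The curve may be singular, reducible or non-reduced, and its theta-function is an explicit finite combination of Riemann theta-functions and their derivatives. The logarithmic derivatives of order at least three are polynomials with integer coefficients in the coefficients of $W$. We also extend the formula to all polynomials with values in any simple Lie algebra.
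\end{abstract}

\section{Introduction}

Fix $n\geq2$, $m\geq1$ and consider a matrix polynomial
\begin{equation}\label{W}
W(z)=B^0z^m+B^1z^{m-1}+\dots+B^m,\qquad B^i\in Mat_n(\CC),
\end{equation}
with no condition on the $B^i$. Its spectral curve $C$ is defined in the total space of $\cO_{\PP}(m)$ by
\[
R(z,w):=\det(w\cdot{\bf1}-W(z))=w^n+r_1(z)w^{n-1}+\dots+r_n(z)=0 .
\]
Let $\tC$ be the disjoint union of the normalizations of the components of $C$, each repeated according to its multiplicity. After a choice of cycles, every component of $\tC$ carries normalized holomorphic differentials $\omega_i$, a Riemann theta-function $\theta$, a prime form $E$ and a Riemann divisor $\Delta$. We use the conventions of \cite{D1,Fay}, so that $\oint_{a_j}\omega_k=2\pi i\,\delta_{jk}$. In genus zero $\theta=1$. The Riemann theta-function of $\tC$ is the product of those of its components.

Put $R_k=w^k+r_1w^{k-1}+\dots+r_k$. The adjugate of $w\cdot{\bf1}-W(z)$ is
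\begin{equation}\label{Phi}
\Phi(z,w)=\sum_{k=0}^{n-1}R_{n-1-k}(z,w)\,W(z)^k .
\end{equation}
For a general point $Q=(z,w)$ of a component of $C$ let $\Pi(Q)$ be the spectral projector of $W(z)$ onto the generalized eigenspace of $w$. On components of multiplicity one $\Pi=\Phi/R_w$. For matrices $Y_i$ depending on variables $z_i$ we write
\begin{equation}\label{cyc}
\langle Y_1,\dots,Y_N\rangle=-\frac1N\sum_{s\in S_N}
\frac{\tr\,[Y_{s_1}\cdots Y_{s_N}]}{(z_{s_1}-z_{s_2})\cdots(z_{s_{N-1}}-z_{s_N})(z_{s_N}-z_{s_1})}.
\end{equation}

Suppose for a moment that $C$ is smooth and $B^0$ has distinct eigenvalues. Let $\cO(-D_0)$ be the line bundle of eigenvectors, let $D_\infty$ be the divisor of poles of $z$, and put $u_0=D_0-D_\infty-\Delta$. The Main Theorem of Dubrovin's paper \cite{D1} states that, for $Q_i=(z_i,w_i)$ and $N\geq3$,
\begin{gather}
\frac{\theta(Q_1-Q_2-u_0)\,\theta(Q_1-Q_2+u_0)}{\theta^2(u_0)E(Q_1,Q_2)^2}
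=\frac{\tr\,\Pi(Q_1)\Pi(Q_2)}{(z_1-z_2)^2}\,dz_1dz_2,\label{D2}\\
\sum_{i_1,\dots,i_N}\frac{\pal^N\log\theta(u_0)}{\pal u_{i_1}\cdots\pal u_{i_N}}\,
\omega_{i_1}(Q_1)\cdots\omega_{i_N}(Q_N)
=(-1)^N\langle\Pi(Q_1),\dots,\Pi(Q_N)\rangle\,dz_1\cdots dz_N.\label{DN}
\end{gather}
Our aim is to remove both assumptions. Passing to the normalization is not enough, as Section \ref{ex1} shows. One needs a theta-function in $g=(n-1)(mn-2)/2$ variables, $g$ being the arithmetic genus of $C$.

There are $g$ pairs $a=(k,j)$ with $1\leq k\leq n-1$, $1\leq j\leq km-1$. Number them in any order and put
\begin{equation}\label{times}
X_a=z^{-j}W(z)^k,\qquad \eta_a(z,w)=z^{j-1}R_{n-1-k}(z,w),\qquad X_t=\sum_a t_aX_a .
\end{equation}
The $t_a$ are the coordinates on $H^1(C,\cO_C)$ in the basis $z^{-j}w^k$. By a \emph{theta-polynomial} we mean a finite sum
\[
\sum_\nu p_\nu(t)\,e^{\ell_\nu(t)}\,(\pal^{\beta_\nu}\theta)(e_\nu-U(t)),
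\]
where $\theta$ is a Riemann theta-function, the $p_\nu$ are polynomials, $U$ and the $\ell_\nu$ are linear, and the $e_\nu$ are constant vectors. In Section \ref{s22} we construct from the Riemann theta-function of $\tC$ an explicit theta-polynomial $\Theta_W(t)$, eq.~\eqref{Theta}, and the corresponding Szeg\H o kernel $\cS(P_1,P_2)$ on $\tC\times\tC$, eq.~\eqref{Szego}. The zeros of $\Theta_W$ are the points $t$ for which the twist of the spectral sheaf of $W$ by $\exp t$ has a section.

\begin{mainthm}
Let $W(z)$ be an arbitrary matrix polynomial \eqref{W}. Then $\Theta_W(0)\neq0$. For general points $Q_1,Q_2$ of any components of $C$,
\begin{equation}\label{F2}
-\sum_{P_1,P_2}\cS(P_1,P_2)\,\cS(P_2,P_1)=\frac{\tr\,\Pi(Q_1)\Pi(Q_2)}{(z_1-z_2)^2}\,dz_1dz_2,
\end{equation}
where $P_i$ runs over the points of $\tC$ above $Q_i$. For every $N\geq3$,
\begin{equation}\label{FN}
\sum_{a_1,\dots,a_N}\frac{\pal^N\log\Theta_W(0)}{\pal t_{a_1}\cdots\pal t_{a_N}}\,
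\eta_{a_1}(z_1,w_1)\cdots\eta_{a_N}(z_N,w_N)=\langle\Phi(z_1,w_1),\dots,\Phi(z_N,w_N)\rangle
\end{equation}
identically in the independent variables $z_i,w_i$.
\end{mainthm}

The proof compares $\Theta_W$ with an operator determinant. Let $\sP$ be the orthogonal projector of $L^2(\{|z|=1\},\CC^n)$ onto the span $H_+$ of the non-negative powers of $z$, and let $T(\gamma)=\sP\gamma|_{H_+}$. Define
\begin{equation}\label{tau}
\tau(t)=\det\left(T(e^{X_t})\,e^{-t_1T(X_1)}\cdots e^{-t_gT(X_g)}\right).
\end{equation}
Both $\tau$ and $\Theta$ make sense for any finite commuting family of matrix Laurent polynomials $X_a$. We write $F\doteq F'$ if $F=e^qF'$ for a polynomial $q(t)$ of degree at most two.

\begin{mainlem}
For every commuting family $X_1,\dots,X_g\in Mat_n(\CC[z,z^{-1}])$ one has $\tau\doteq\Theta$.
\end{mainlem}

\begin{cor}\label{corint}
For the family \eqref{times} the function $\tau\doteq\Theta_W$ is entire jointly in $t$ and the coefficients of $W$. All derivatives of $\tau$ and of $\log\tau$ at $t=0$ belong to $\ZZ[B^k_{ij}]$. In particular, if $W$ has rational (integer) coefficients, then the derivatives of $\log\Theta_W$ of order at least three at $t=0$ are rational (integer).
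\end{cor}

We can also say exactly when Dubrovin's formulae hold unchanged on the normalization of an irreducible curve.

\begin{cor}\label{corsharp}
Let $R$ be irreducible. If the poles of $\Pi\,dz$ on $\tC$ are bounded by $2D_\infty$, then \eqref{D2} and \eqref{DN} hold on $\tC$ with $u_0=D_0-D_\infty-\Delta$. Conversely, if \eqref{D2} holds on $\tC$ for some $u_0$, then the poles of $\Pi\,dz$ are bounded by $2D_\infty$.
\end{cor}

This case includes all ramification profiles at infinity, see Remark \ref{profile}.

Now let $\fg$ be a complex simple Lie algebra, with the invariant form normalized so that long roots have square $2$. The Dynkin index $d_\rho$ of a non-trivial representation $\rho$ is defined by $\tr\rho(x)\rho(y)=d_\rho(x,y)$. Let $p_1,\dots,p_r$ be basic invariants of $\fg$, homogeneous of degrees $e_k+1$. For $W(z)\in\fg[z]$ of degree at most $m$ put
\[
M_k(z)=\nabla p_k(W(z)),\qquad X_{kj}=z^{-j}M_k(z),\quad 1\leq j\leq me_k-1 .
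\]
These elements commute. Let $\Theta_\rho$ be the function \eqref{Theta} of the family $\rho(X_{kj})$.

\begin{theorem}\label{thmlie}
1) For every $W$ there is a theta-polynomial $\vartheta_W$ such that $\vartheta_W^{\,d_\rho}\doteq\Theta_\rho$ for all $\rho$. For $N\geq3$,
\begin{equation}\label{FLie}
\sum_{j_1,\dots,j_N}\frac{\pal^N\log\vartheta_W(0)}{\pal t_{k_1j_1}\cdots\pal t_{k_Nj_N}}\,z_1^{j_1-1}\cdots z_N^{j_N-1}
=\frac1{d_\rho}\langle\rho M_{k_1}(z_1),\dots,\rho M_{k_N}(z_N)\rangle .
\end{equation}
These derivatives are rational if $\fg$, the $p_k$ and $W$ are defined over $\QQ$.

2) Suppose that the discriminant of $W$, regarded as a section of $\cO(m(\dim\fg-r))$, has only simple zeros. Then $\vartheta_W\doteq\theta(u_0-U(t))$, where $\theta$ is the Riemann theta-function of a principally polarized Prym variety of the cameral curve of $W$, $u_0$ is a constant vector and $U$ is linear. In types $A,D,E$ the map $U$ is an isomorphism. In types $B_r,C_r,F_4,G_2$ the cameral curve and its Prym variety are formed in $D_{r+1},A_{2r-1},E_6,D_4$ respectively.
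\end{theorem}

In part 1) the function $\vartheta_W$ is explicit only as a root of $\Theta_\rho$; we do not compute its individual terms.

Let us describe the earlier work and the ideas that we use. Dubrovin announced an extension to arbitrary ramification at infinity in \cite{D1}, and an extension to simple Lie algebras in \cite{D2}, where he treated hyperelliptic curves branched at infinity. Yang, Zhang and Zhou \cite{YZZ} constructed the formal tau-functions for all $\fg$. Zhou \cite{Z} then proved the theta-function formula for a family of $\mathfrak{sl}_n$-valued polynomials whose curve has a smooth affine part and one point at infinity. These are the closest results known to us. The matrices of \cite{D1,D2,Z} all satisfy the condition of Corollary \ref{corsharp}.

The sums \eqref{cyc} come from the matrix resolvent method \cite{BDY}. For the dictionary between matrix polynomials and sheaves see \cite{Be}, and for Szeg\H o kernels see \cite{Fay,BB}. Theta-functions of various reduced singular curves are studied in \cite{Fay,Bi,ACL,BH}. The comparison of an operator determinant with a theta-function goes back to Segal and Wilson \cite{SW}. Its Toeplitz form is developed in \cite{Ca,CW}, and determinants of the type \eqref{tau} appear in \cite{Eh}. Corollary \ref{corint} is akin to the Hurwitz integrality of sigma-functions \cite{On}. Principal polarizations on Prym varieties of type $A,D,E$ were found by Kanev \cite{Ka} for minuscule weights, and Lange and Pauly \cite{LP} used the Dynkin index to study such polarizations.

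The step that covers non-reduced curves is the Jordan decomposition of $X_t$. Its semisimple part moves a line bundle on $\tC$, while its nilpotent part changes, polynomially in $t$, finitely many linear conditions on the jets of sections.

\section{Main constructions and proofs}

\subsection{Commuting matrices $\to$ curves $+$ conditions on jets}\label{s21}

Let $X_1,\dots,X_g$ be any commuting matrix Laurent polynomials. Denote by $\cE_t$ the vector bundle on $\PP$ whose local sections are holomorphic vector functions $\xi(z)$, subject at infinity to the condition $e^{X_t}\xi=O(1/z)$. Then $\cE_0=\cO(-1)^n$ and $\chi(\cE_t)=0$. For the family \eqref{times}, $\cE_t$ is the direct image of the twisted spectral sheaf.

On a line $t=t^0+\epsilon t^1$ let $h_k$ be the dimension of the space of global sections of $\cE_t$ modulo $\epsilon^k$. Such a section is a truncated series in $\epsilon$ with entire coefficients that satisfies the condition at infinity modulo $\epsilon^k$.

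\begin{defi}
An entire function $F(t)$ is a \emph{theta-function of the family} if $|F(t)|\leq e^{c(1+|t|^2)}$ for some $c$, and on every line the order of $F$ at $\epsilon=0$ equals $\sup_kh_k$.
\end{defi}

By the Smith normal form, a square matrix $A(\epsilon)$ of holomorphic germs satisfies
\begin{equation}\label{smith}
{\rm ord}_{\epsilon=0}\det A=\sup_k\,\dim\ker(A\bmod\epsilon^k).
\end{equation}
So the second requirement says that the divisor of $F$ is the usual divisor of the determinant of cohomology of $\cE_t$.

\begin{lemma}\label{unique}
If $F,F'$ are theta-functions of the same family, then $F(0)\neq0$ and $F\doteq F'$.
\end{lemma}

\begin{proof}
The bundle $\cE_0$ has no sections, so $F(0),F'(0)\neq0$. On a line through the origin both functions have order of growth at most two and the same zeros. By Hadamard's theorem $\log(F/F')$ is a polynomial of degree at most two on this line. Hence its Taylor series at the origin has no terms of higher degree.
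\end{proof}

Put $K=\CC(z)$ and choose a commutative unital $K$-subalgebra $\mathcal A\subset Mat_n(K)$ containing the $X_a$. For the family \eqref{times} we take $\mathcal A=K[W]$. The Jordan decomposition $X_t=X_t^{\rm s}+X_t^{\rm n}$ takes place in $\mathcal A$ and is linear in $t$. The semisimple elements of $\mathcal A$ form a product of fields $\mathcal A^{\rm s}$, so the $\mathcal A^{\rm s}$-module $K^n$ is a direct sum of function fields of compact Riemann surfaces $C_\alpha$, of genera $g_\alpha$. Their disjoint union $\tC$ is an $n$-sheeted covering of $\PP$, and $X_t^{\rm s}$ acts as multiplication by a meromorphic function $f_t$. For $\mathcal A=K[W]$ this is the surface $\tC$ of the Introduction, and $f_t=\sum t_{kj}z^{-j}w^k$.

Let $\kappa$ be the bundle of half-differentials on $\tC$ given by the Riemann divisors. Its meromorphic sections form an $\mathcal A^{\rm s}$-module isomorphic to $K^n$. Fix an isomorphism $J$. Since the trace form is non-degenerate,
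\begin{equation}\label{J}
(J\psi)(z)=\sum_{z(P)=z}\psi(P)\,v(P),\qquad (J^{-1}\xi)(P)=v^\dagger(P)\,\xi(z(P)),
\end{equation}
where $v$ is a column of meromorphic sections of $\kappa^{-1}$ and $v^\dagger$ is a row of meromorphic sections of $\kappa$. These formulae also apply to local sections. We substitute
\begin{equation}\label{subst}
\xi=e^{-X_t^{\rm n}}J\psi,\qquad\text{so that}\qquad e^{X_t}\xi=J(e^{f_t}\psi).
\end{equation}

For a divisor $D$ on $\tC$ let $\cL_t$ be the line bundle that equals $\kappa(D)$ over finite $z$, and whose sections near $z=\infty$ are those $\psi$ for which $e^{f_t}\psi$ is a section of $\kappa(D)$. The matrices $e^{\pm X_t^{\rm n}}$ are polynomials in $t$ with finitely many coefficients, all rational in $z$. Bounding the poles of these coefficients and of $J^{\pm1}$, we find a finite set $Z\subset\PP$ containing $\infty$ and a positive multiple $D$ of $z^*Z$ such that \eqref{subst} gives
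\[
z_*\cL_t(-2D)\subset\cE_t\subset z_*\cL_t
\]
for all $t$, and also modulo $\epsilon^k$ on every line. We take $D$ so large that its degree $d_\alpha$ on $C_\alpha$ is at least $g_\alpha$. Then $H^1(\cL_t)=0$ and $\dim H^0(\cL_t)=d:=\deg D$.

A section $\psi$ of $\cL_t$ has a \emph{jet} in the fixed finite-dimensional space $\mathcal V=H^0(\kappa(D)/\kappa(-D))$; over $\infty$ we take the jet of $e^{f_t}\psi$. The section lies in $\cE_t$ exactly when the principal parts of $e^{-X_t^{\rm n}}J\psi$ at the finite points of $Z$ and the polynomial part of $J(e^{f_t}\psi)$ at $\infty$ vanish. This is a system $L(t)$ of linear equations on the jet, polynomial in $t$. Its rank is the length of $z_*\cL_t/\cE_t$, which equals $\chi(\cL_t)-\chi(\cE_t)=d$ for every $t$.

The rows of $L(t)$ therefore span an algebraic subbundle of rank $d$ in $\CC^g\times\mathcal V^*$. Line bundles on affine space are trivial, so the determinant of this subbundle has a nowhere vanishing polynomial generator
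\begin{equation}\label{delta}
\delta(t)\in{\textstyle\bigwedge^d}\,\mathcal V^*\otimes\CC[t].
\end{equation}
To compute it, take the wedge product of $d$ generically independent rows and divide by the greatest common divisor of its components. If all $X_a$ are semisimple, $\delta$ is constant.

\subsection{The function $\Theta$. Proof of the Main Lemma and of eq.~\eqref{F2}}\label{s22}

Let $\Omega_t$ be the differential of the second kind on $\tC$ with zero $a$-periods, with poles only over $\infty$, and such that $\Omega_t-df_t$ is holomorphic there. Let $U_\alpha(t)$ be the vector of its $b$-periods on $C_\alpha$, and write $D|_{C_\alpha}=y_1+\dots+y_{d_\alpha}$. For $x_1,\dots,x_{d_\alpha}\in C_\alpha$ put
\begin{equation}\label{Psi}
\Psi_{\alpha,t}=\theta_\alpha\Big(\sum_i(x_i-y_i)-U_\alpha(t)\Big)\,
\frac{\prod_{i<j}E(x_i,x_j)}{\prod_{i,j}E(x_i,y_j)}\,\prod_i\exp\Big(-\int^{x_i}\Omega_t\Big).
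\end{equation}
The integrals start at a fixed finite point. This is the familiar determinant expression of \cite[Ch.~II]{Fay}.

When $x_i$ goes around the cycle $b_k$, the theta-function and the prime forms together acquire the factor $\exp U_{\alpha,k}(t)$, and the exponential cancels it. Thus \eqref{Psi} is a skew-symmetric holomorphic section of $\cL_t$ in each variable, that is, an element of $\bigwedge^{d_\alpha}H^0(C_\alpha,\cL_t)$. It is non-zero for every $t$, because the Abel map of degree $d_\alpha\geq g_\alpha$ is surjective. Hence $\Psi_t=\bigwedge_\alpha\Psi_{\alpha,t}$ generates the line $\bigwedge^dH^0(\cL_t)$. Evaluating $\delta(t)$ on its jet, we define
\begin{equation}\label{Theta}
\Theta(t)=\delta(t)\big(\Psi_t\big).
\end{equation}
For the family \eqref{times} this is $\Theta_W$.

\begin{prop}\label{propTheta}
The function $\Theta$ is a theta-polynomial, and it is a theta-function of the family.
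\end{prop}

\begin{proof}
The value \eqref{Theta} is a combination, with coefficients polynomial in $t$, of finitely many Taylor coefficients of $\prod_\alpha\Psi_{\alpha,t}$ in the variables $x_i$. The exponents $\int\Omega_t$, and $\int\Omega_t-f_t$ over $\infty$, are holomorphic in $x_i$ and linear in $t$. So $\Theta$ is a theta-polynomial, and the bound on its growth follows.

Since $H^1(\cL_t)=0$, the spaces $H^0(\cL_t)$ form a holomorphic vector bundle whose formation commutes with reduction modulo $\epsilon^k$. Near $t^0$ choose a frame of it and $d$ independent rows of $L(t)$. The other rows are holomorphic combinations of these, as the rank is constant. Applying the chosen rows to the frame gives a $d\times d$ matrix. Its determinant is $\Theta$ times a non-vanishing function, and its kernel modulo $\epsilon^k$ has dimension $h_k$. Now use \eqref{smith}.
\end{proof}

By Proposition \ref{A1} of the Appendix, $\tau$ is also a theta-function of the family. Lemma \ref{unique} now proves the Main Lemma and shows that $\Theta(0)\neq0$. It also shows that the choices made above change $\Theta$ only within its $\doteq$-class.

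For $P_2\in\tC$ not over $Z$, let $\Psi^{P_2}$ be defined like $\Psi_0$, with $D+P_2$ in place of $D$. Denote by ${\rm ev}_{P_1}$ the evaluation at $P_1$ and set
\begin{equation}\label{Szego}
\cS(P_1,P_2)=\frac{({\rm ev}_{P_1}\wedge\delta(0))(\Psi^{P_2})}{(\res_{P_2}\wedge\,\delta(0))(\Psi^{P_2})}.
\end{equation}
The contraction of $\Psi^{P_2}$ with $\res_{P_2}$ is a non-zero multiple of $\Psi_0$. So the denominator is a non-zero multiple of $\Theta(0)$.

\begin{proof}[Proof of eq.~\eqref{F2}]
By skew-symmetry, $\cS(\cdot,P_2)$ is a section of $\kappa(D+P_2)$ that satisfies the equations $L(0)$ and has residue $1$ at $P_2$. Thus $J\cS(\cdot,P_2)$ is a rational vector function that vanishes at infinity and has a single simple pole, at $z_2=z(P_2)$. Its residue is given by \eqref{J}, and we obtain
\[
\cS(P_1,P_2)=\frac{v^\dagger(P_1)\,v(P_2)}{z_1-z_2}\,dz_2 .
\]
The map $J$ diagonalizes the semisimple part of $W$. Hence $\Pi(Q)$ is the sum of $v(P)v^\dagger(P)$ over the points $P$ above $Q$, and \eqref{F2} follows.
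\end{proof}

\subsection{Proof of eq.~\eqref{FN} and of the Corollaries}

\begin{lemma}\label{gen}
Let $N\geq3$ and let $Y_1(z),\dots,Y_N(z)$ be commuting matrix polynomials with $\deg Y_i\leq m_i$. Suppose that the family contains $z^{-j}Y_i$ for $1\leq j\leq m_i-1$, and let $\pal_{i,j}$ be the corresponding derivatives. Then
\[
\sum_{j_1,\dots,j_N}\pal_{1,j_1}\cdots\pal_{N,j_N}\log\Theta(0)\,z_1^{j_1-1}\cdots z_N^{j_N-1}
=\langle Y_1(z_1),\dots,Y_N(z_N)\rangle .
\]
\end{lemma}

\begin{proof}
Since $N\geq3$, the right side has at most a simple pole along $z_i=z_l$. It comes from the cyclic orders in which $i$ and $l$ are adjacent. Interchanging $i$ and $l$ reverses the sign of the residue, because $Y_i(z)$ and $Y_l(z)$ commute. So the right side is a polynomial, and its degree in $z_i$ is at most $m_i-2$. By Proposition \ref{A2} its coefficients are the corresponding derivatives of $\log\tau$. By the Main Lemma they are those of $\log\Theta$.
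\end{proof}

Apply the Lemma to $Y_i=W^{k_i}$ with $0\leq k_i\leq n-1$ and $m_i=k_im$; both sides vanish if some $k_i=0$. Multiply by $\prod_iR_{n-1-k_i}(z_i,w_i)$ and sum over all $k_i$. By \eqref{Phi} the result is \eqref{FN}. The Main Theorem is proved.

\begin{proof}[Proof of Corollary \ref{corint}]
Analyticity is part of Proposition \ref{A1}. We have $\tau(0)=1$. By Proposition \ref{A2} the first derivatives of $\log\tau$ vanish at $0$, and the higher ones are polynomials with integer coefficients in the coefficients of the $X_a$. The derivatives of $\tau$ are integer polynomials in those of $\log\tau$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsharp}]
Here $X_t^{\rm n}=0$ and $\Pi=vv^\dagger$. Write $z_*$ for the sum over the sheets. A local meromorphic differential $\omega$ is holomorphic if and only if $z_*(h\omega)$ is holomorphic for all holomorphic functions $h$.

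Assume the bound on the poles. For holomorphic $h$ we have $JhJ^{-1}dz=z_*(h\Pi\,dz)$, so the matrix $JhJ^{-1}$ is holomorphic, at infinity as well. Therefore $\cF=J^{-1}\cE_0$ is an $\cO_{\tC}$-submodule of $\kappa(D)$. Thus $\cF=\kappa(D-D')$ with $D'=x_1'+\dots+x_d'$. By the criterion above and \eqref{J}, $\psi$ is a section of $\cF$ exactly when the poles of $\psi v\,dz$ are bounded by $D_\infty$. So the class of $\cF$ is $2\Delta+D_\infty-D_0$, that is, $D'-D=u_0$.

The equations $L(t)$ now express vanishing on $D'$. At a multiple point of $D'$ the product $\prod E(x_i,x_j)$ vanishes like a Vandermonde determinant, so only its leading term contributes to \eqref{Theta}. We obtain
\[
\Theta_W(t)\doteq\theta(u_0-U(t)),\qquad
\cS(P_1,P_2)=\pm\frac{\theta(P_1-P_2+u_0)}{\theta(u_0)E(P_1,P_2)}\prod_i\frac{E(P_1,x_i')E(P_2,y_i)}{E(P_2,x_i')E(P_1,y_i)} .
\]
Hence \eqref{F2} becomes \eqref{D2}.

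The reciprocity law gives $U_i(t)=\frac1{2\pi i}\oint_{|z|=1}z_*(f_t\omega_i)$. Moreover $z_*(w^k\omega_i)/dz$ is a polynomial of degree at most $km-2$, so it equals $\sum_j(\pal U_i/\pal t_{kj})z^{j-1}$. By Lagrange interpolation,
\[
\omega_i=\sum_{k=0}^{n-1}z_*(w^k\omega_i)\frac{R_{n-1-k}}{R_w}=\sum_a\frac{\pal U_i}{\pal t_a}\,\eta_a\frac{dz}{R_w}.
\]
The chain rule now turns \eqref{FN} into \eqref{DN}.

Conversely, assume \eqref{D2} and fix $P_0\in\tC$. Neither $v$ nor $v^\dagger$ takes values in a constant hyperplane, and $\tC$ is connected. So for general $Q$ the function
\[
\tr\Pi(P)\Pi(Q)=\big(v^\dagger(P)v(Q)\big)\big(v^\dagger(Q)v(P)\big)
\]
has the same order at $P=P_0$ as the matrix $\Pi(P)$. The left side of \eqref{D2} is holomorphic off the diagonal. Hence $\Pi\,dz/(z-z(Q))^2$ is holomorphic at $P_0$, which is the required bound.
\end{proof}

\begin{remark}\label{profile}\rm
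Take a compact Riemann surface of genus $h$, a function $z$ of degree $n\geq 2$ with poles of arbitrary orders, and a function $w$, regular where $z$ is finite, that generates the function field together with $z$. If $\cF$ is a line bundle of degree $h-1$ without sections, then $z_*\cF\cong\cO(-1)^n$, and multiplication by $w$ is a matrix polynomial. For it $J^{-1}\cE_0\cong\cF$ is a line bundle, so the proof above gives \eqref{D2} and \eqref{DN}.
\end{remark}

\subsection{Simple Lie algebras. Proof of eq.~\eqref{FLie}}

The next lemma belongs to the classical theory of quasi-abelian functions. We include a proof, using \cite{BL} for facts on abelian varieties.

\begin{lemma}\label{group}
Let $\mathcal D$ be an effective divisor on a connected commutative complex algebraic group $\cP$. Then $\exp^*\mathcal D$ is the divisor of a theta-polynomial on $V={\rm Lie}\,\cP$.
\end{lemma}

\begin{proof}
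By Chevalley's theorem $\cP$ is an extension of an abelian variety $A$ by a product of additive and multiplicative groups. This fibration is Zariski locally trivial and its fibre has trivial Picard group. So $\cO(\mathcal D)$ is the pull-back of a line bundle $\mathcal M$ on $A$. Let $H$ be the Hermitian form of $\mathcal M$, lifted to $V$. The section defining $\mathcal D$ becomes an entire function with
\begin{equation}\label{AH}
F(t+\gamma)=c_\gamma\,e^{\pi H(t,\gamma)}F(t),\qquad\gamma\in\ker\exp .
\end{equation}
The kernel $V_0$ of $H$ is the Lie algebra of the preimage $\cP_0$ of an abelian subvariety $A_0\subset A$. The factors of automorphy show that the pull-back of $\mathcal M$ under addition $A_0\times A\to A$ is $\mathcal M|_{A_0}\boxtimes\mathcal M$. By the K\"unneth formula on $\cP_0\times\cP$, the translates of $F$ by $V_0$ span a finite-dimensional space.

Write $V=V_1\oplus V_0$ and $t=(u,x)$. Then $F$ is a finite sum $\sum_\ell e^{\ell(x)}F_\ell(u,x)$ with $F_\ell$ polynomial in $x$. Each $F_\ell$ satisfies \eqref{AH} with its own constants $c_\gamma$. Choose a subgroup $\Gamma'\subset\ker\exp$ that projects isomorphically onto the period lattice of $\cP/\cP_0$ in $V_1$. On $\Gamma'$ a coordinate $x_i$ is an $\RR$-linear function of $u$. As $H$ is non-degenerate on $V_1$, this function has the form $l_i(u)+\pi H(\zeta_i,u)$ with $l_i$ complex linear and $\zeta_i\in V_1$. The operators
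\[
\nabla_i=x_i-l_i(u)-\pal_{\zeta_i}
\]
then preserve the law \eqref{AH} for $\gamma\in\Gamma'$.

The coefficients $\phi_\beta(u)$ of the monomials $x^\beta$ of top degree in $F_\ell$ are theta-functions on $\cP/\cP_0$ with the form $H$. The difference $F_\ell-\sum\nabla^\beta\phi_\beta$ has lower degree in $x$. By induction, $F_\ell$ is a combination of derivatives of such theta-functions with polynomial coefficients. Up to one Gaussian factor common to all of them, these theta-functions are sums of exponentials times translates of the Riemann theta-function of an isogenous principally polarized variety. Dividing $F$ by this Gaussian gives a theta-polynomial.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem \ref{thmlie}]
Let $G$ be the simply connected group of $\fg$. We use two known results.

The Picard group of the stack of $G$-bundles $\mathcal G$ on $\PP$ has a generator $\mathcal N$ such that the inverse determinant of cohomology of $\rho(\mathcal G)\otimes\cO(-1)$ is $\mathcal N^{d_\rho}$. Moreover $\dim H^0(\mathcal N^k)=1$ for all $k\geq0$, which is the Verlinde formula in genus zero \cite{KNR,LS,So}. Hence the determinant divisor of $\rho(\mathcal G)\otimes\cO(-1)$ is $d_\rho\mathcal D_G$, where $\mathcal D_G$ is the divisor of the section of $\mathcal N$.

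Every section $W$ of $\fg\otimes\cO(m)$ has a regular centralizer \cite[\S\S2.1, 2.2]{Ngo}. This is a smooth commutative affine group scheme $\mathcal J$ over $\PP$ with a homomorphism to $G\times\PP$. Its Lie algebra is $\bigoplus_k\cO(-me_k)$, and the $k$-th generator is sent to $M_k$. (Over regular elements of $\fg$ this is Kostant's theorem \cite{Ko} that the $\nabla p_k$ form a basis of the centralizer, and it extends to all of $\fg$ by continuity.) The $\mathcal J$-torsors form a smooth algebraic stack \cite[Prop.~1]{He}.

All these torsors have the same automorphism group, which is finite because $H^0({\rm Lie}\,\mathcal J)=0$. Their isomorphism classes therefore form a commutative group scheme. Its neutral component $\cP$ is an algebraic group with Lie algebra $H^1({\rm Lie}\,\mathcal J)$, on which the $t_{kj}$ are coordinates. The torsor $\exp t$ induces the $G$-bundle glued by $e^{X_t}$.

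Pull $\mathcal D_G$ back to $\cP$. The result does not contain the origin, so it is a divisor $\mathcal D$. Let $\vartheta_W$ be the theta-polynomial given by Lemma \ref{group}. Then $\vartheta_W^{\,d_\rho}$ is a theta-function of the family $\rho(X_{kj})$, so $\vartheta_W^{\,d_\rho}\doteq\Theta_\rho$ by Lemma \ref{unique}. Lemma \ref{gen} gives \eqref{FLie}. Rationality follows on taking the adjoint representation.
\end{proof}

\subsection{Prym varieties. End of the proof of Theorem \ref{thmlie}}

First let $\fg$ be of type $A$, $D$ or $E$. Let $\fh$ be a Cartan subalgebra, $\sW$ the Weyl group, and $\Lambda\subset\Lambda^*\subset\fh_\RR$ the root and weight lattices. Let $h(z)\in\fh$ be conjugate to the semisimple part of $W(z)$; near infinity we use $z^{-m}W$. We assume:
\begin{quote}
(S) For every $b\in\PP$ the roots that vanish on $h(b)$ are $\pm\beta_1,\dots,\pm\beta_l$, where the $\beta_i$ are mutually orthogonal and each $\beta_i(h(z))^2$ has a simple zero at $b$.
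\end{quote}
If the discriminant has simple zeros, then (S) holds with $l\leq1$, for any type of $\fg$. Indeed, the discriminant of a root system of rank greater than one has no linear term in the basic invariants.

The cameral curve $\hC$ is the smooth completion of the set of pairs $(z,h)$ with $h\in\fh$ regular and conjugate to $W(z)$. At such a pair, conjugation gives an isomorphism $\iota$ of $\fh$ with the centralizer of $W(z)$.

By the implicit function theorem, $W$ is holomorphically conjugate near $b$ to an element of the Levi subalgebra of $h(b)$. It then has the form $c+W_1+\dots+W_l$, where $c$ is central in this subalgebra, $W_i\in\mathfrak{sl}_2$, and $\det W_i$ has a simple zero at $b$. In particular $W_i(b)\neq0$, so $W$ is regular everywhere. Its centralizers form a bundle $\cT\cong\bigoplus\cO(-me_k)$ with the frame $M_k$. The local form gives two further facts.
\begin{itemize}
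\item Since $W_i=\iota(\sqrt{-\det W_i}\,\beta_i)$, the map $\iota$ identifies $\sW$-equivariant holomorphic $\fh$-valued functions on $\hC$ with sections of $\cT$.
\item The monodromy around $b$ is the product $s_b$ of the reflections in the $\beta_i$. These roots are part of a system of simple roots, so
\begin{equation}\label{sat}
\Lambda_b:={\textstyle\sum_i}\,\ZZ\beta_i=(s_b-1)\Lambda^*=\Lambda\cap(s_b-1)\fh_\RR .
\end{equation}
\end{itemize}

Let $\Sigma$ be $\CC$ minus the branch points, and regard $\Lambda,\Lambda^*,\fh_\RR$ as local systems on it. The space ${\bf H}=H^1(\hC,\fh_\RR)^{\sW}$ is the image of $H^1_c(\Sigma,\fh_\RR)$ in $H^1(\Sigma,\fh_\RR)$. The Poincar\'e pairing on it is
\[
\lambda\circ\mu=\frac1{|\sW|}\int_{\hC}(\lambda\wedge\mu).
\]
Let $\Gamma\subset{\bf H}$ be the image of $H^1_c(\Sigma,\Lambda^*)$. It is a lattice of full rank.

\begin{lemma}\label{unimod}
The form $\lambda\circ\mu$ is integral and unimodular on $\Gamma$.
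\end{lemma}

\begin{proof}
Let $\gamma_b$ be loops around the punctures that generate $\pi_1(\Sigma)$. By \eqref{sat}, $\Gamma$ consists of the classes of cocycles $\sigma$ with $\sigma(\gamma_b)\in\Lambda_b$ for all $b$. Such cocycles take values in $\Lambda$. By Poincar\'e duality $H^1_c(\Sigma,\Lambda^*)$ and $H^1(\Sigma,\Lambda)$ are dual modulo torsion, so the form is integral.

By the same duality, any homomorphism $\Gamma\to\ZZ$ is the pairing with a $\Lambda$-valued cocycle $\sigma$. Its class annihilates the kernel of $H^1_c(\Sigma,\fh_\RR)\to{\bf H}$, so it lies in ${\bf H}$. Hence $\sigma(\gamma_b)\in\Lambda\cap(s_b-1)\fh_\RR=\Lambda_b$, and the class belongs to $\Gamma$.
\end{proof}

For $\lambda\in\Gamma$ represent $2\pi i\lambda$ by an equivariant differential $\Omega_\lambda$ of the second kind with poles only over $\infty$. Under $\iota$, an equivariant primitive near infinity is the sum of a holomorphic section of $\cT$, a polynomial combination of the $M_k$, and an element $X_{t(\lambda)}=\iota f_\lambda$. Subtract from $\Omega_\lambda$ the differential of the polynomial part. Then $\Omega_\lambda-df_\lambda$ is holomorphic over $\infty$. Up to sign, $2\pi i\lambda\mapsto t(\lambda)$ is the natural projection to
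\[
H^1(\hC,\cO\otimes\fh)^{\sW}=H^1(\PP,\cT).
\]
By Hodge theory it embeds $\Gamma$ as a lattice of full rank, and we identify $\lambda$ with $t(\lambda)$. The Prym variety of Theorem \ref{thmlie} is $H^1(\PP,\cT)/\Gamma$.

\begin{lemma}\label{factor}
For $\lambda\in\Gamma$ one has $e^{X_\lambda}=a_-a_+$, where $a_+:\CC\to G$ and $a_-:\PP\setminus\{0\}\to G$ are holomorphic and centralize $\cT$. Here $a_+=\exp\iota\phi_\lambda$ for a primitive $\phi_\lambda$ of $\Omega_\lambda$.
\end{lemma}

\begin{proof}
Choose the constant of integration so that the monodromy cocycle of $\phi_\lambda$ is $2\pi i\sigma$, with $\sigma(\gamma_b)\in\Lambda_b$. Since $\exp2\pi i\Lambda=1$, the function $a_+$ is single-valued on $\Sigma$. Near a finite branch point $b$ the function $\phi_\lambda-\pi i\sigma(\gamma_b)$ is equivariant, because $s_b=-1$ on $\Lambda_b$. So it gives a holomorphic section of $\cT$. The remaining factor $\exp\iota(\pi i\sigma(\gamma_b))$ is, in the local form above, a constant central element of the group generated by the $l$ copies of $SL_2$. Hence $a_+$ is holomorphic at $b$. The same argument applied to $f_\lambda-\phi_\lambda$ shows that $a_-=e^{X_\lambda}a_+^{-1}$ is holomorphic at infinity.
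\end{proof}

Let $\tau_\rho$ be the determinant \eqref{tau} of the family $\rho(X_{kj})$. By part 1) we may write $\tau_\rho=F^{d_\rho}$ with $F\doteq\vartheta_W$. Lemma \ref{factor} and Proposition \ref{A3} give
\[
F(t+\lambda)=c_\lambda\,e^{\ell_\lambda(t)/d_\rho}F(t),\qquad\lambda\in\Gamma .
\]
To evaluate \eqref{alt}, conjugate all the matrices locally into $\fh$ and its torus. The terms containing the derivative of the conjugating matrix are traces of commutators and vanish. What remains is
\[
\frac{\ell_\lambda(\mu)-\ell_\mu(\lambda)}{d_\rho}
=\frac1{2\pi i\,|\sW|}\oint\big[(f_\mu,\Omega_\lambda)-(f_\lambda,\Omega_\mu)+(f_\lambda,df_\mu)\big],
\]
where the integral is taken over the preimage in $\hC$ of a large circle. Near infinity the integrand equals $-(\phi_\lambda,\Omega_\mu)$ up to exact and holomorphic forms, since $\phi_\lambda-f_\lambda$ and $\phi_\mu-f_\mu$ are holomorphic there. By Riemann's bilinear relation the right side is therefore $\pm2\pi i\,\lambda\circ\mu$.

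Thus $F$ is a non-zero entire quasi-periodic function whose alternating form is unimodular, by Lemma \ref{unimod}. It follows \cite[Ch.~3]{BL} that this form is a principal polarization and that $F\doteq\theta(u_0-U(t))$, where $U$ is the passage to normalized coordinates. This proves part 2) in types $A,D,E$, under the weaker assumption (S).

Finally, let $\fg_0$ be of type $B$, $C$, $F$ or $G$. It is the fixed subalgebra of a diagram automorphism of the algebra $\fg$ listed in the Theorem, and the normalized forms agree. Every root of $\fg$ restricts to a root of $\fg_0$, and the roots with a given restriction are mutually orthogonal. So if $W\in\fg_0[z]$ has a discriminant with simple zeros, it satisfies (S) in $\fg$.

The element $X^0_t$ built from the invariants of $\fg_0$ is a section of $\cT$ over $\CC^*$. Hence $X^0_t=X_{t'}+Y_++Y_-$, where $Y_+$ and $Y_-$ are sections of $\cT$ over $\CC$ and $\PP\setminus\{0\}$, and $t',Y_\pm$ are linear in $t$. The bundles glued by $e^{X_t^0}$ and by $e^{X_{t'}}$ are isomorphic, holomorphically in $t$. Lemma \ref{unique}, applied to a representation of $\fg$, gives $\vartheta_W(t)\doteq\theta(u_0-U(t'))$. Theorem \ref{thmlie} is proved.

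\section{Examples}

\subsection{A node and a cusp}\label{ex1}

Let $n=m=2$ and
\[
W(z)=\begin{pmatrix}z&-z^2\\1-c^2-z&-z\end{pmatrix},\qquad R=w^2-z^2(z+c^2).
\]
There is one variable $t$. The normalization is $z=x^2-c^2$, $w=xz$, and $f_t=tx$. The row $(1+x,-z)$ is a left eigenvector. Put $\psi=(1+x)\xi_1-z\xi_2=\psi_0(z)+x\psi_1(z)$. The sections of $\cE_t$ correspond to entire functions $\psi(x)$ with $e^{tx}\psi$ bounded and $\psi_0(0)=\psi_1(0)$. Therefore
\[
\Theta_W(t)\doteq\cosh ct+\frac{\sinh ct}{c},
\]
which becomes $1+t$ for the cusp $c=0$. Its third logarithmic derivative at $0$ is $2(1-c^2)$. The right side of \eqref{FN} for $N=3$ is $-\tr([B^2,B^1]B^0)=2(1-c^2)$, as it should be. The normalization is rational, so \eqref{DN} fails on it when $c^2\neq1$.

\subsection{A double line}

Let $n=2$, $m=2d$ and
\[
W(z)=\begin{pmatrix}z^d&-z^{2d}\\1&-z^d\end{pmatrix},\qquad R=w^2 .
\]
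Here $R_w$ vanishes at every point of the curve, and $e^{X_t}=1+\varphi W$ with $\varphi=\sum_{j=1}^{2d-1}t_jz^{-j}$. For a section $\xi$ of $\cE_t$ the function $p=\xi_1-z^d\xi_2$ is a polynomial of degree less than $d$, and $-\xi_2$ is the polynomial part of $\varphi p$. The remaining conditions say that the coefficients of $z^{-1},\dots,z^{-d}$ in $(z^{-d}+\varphi)p$ vanish. So \eqref{FN} computes the logarithmic derivatives of the Hankel determinant
\[
\Theta_W(t)\doteq\det\left(t_{i+j-1}+\delta_{i+j-1,\,d}\right)_{1\leq i,j\leq d}.
\]

\appendix
\section{Appendix. Tau-function of a commuting family}

Let $X_1,\dots,X_g$ be commuting matrix Laurent polynomials with poles of order at most $r\geq1$ at $z=0$. Put $T_a=T(X_a)$, $\mathsf B=e^{-t_1T_1}\cdots e^{-t_gT_g}$ and $H_-=\ker\sP$. We write $\Tr$ for the operator trace.

\begin{prop}\label{A1}
The determinant \eqref{tau} exists and is a theta-function of the family. It is holomorphic in any parameters on which the $X_a$ depend holomorphically.
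\end{prop}

\begin{proof}
Let $\mathsf K_k$ be the part of degree $k$ in $t$ of $\mathsf K=T(e^{X_t})\mathsf B-1$. On $z^{rk}H_+$ all the projectors in $\mathsf K_k$ may be omitted, so $\mathsf K_k$ vanishes there by commutativity. Thus $\mathsf K_k$ and $\mathsf K_1+\dots+\mathsf K_k$ have rank at most $nrk$. Also $\|\mathsf K_k\|\leq(c|t|)^k/k!$. The series $\sum\mathsf K_k$ therefore converges in trace norm, locally uniformly in $t$ and the parameters. After the first $nrk$, the singular values of $\mathsf K$ are at most $\sum_{l>k}\|\mathsf K_l\|\leq2^{-k}e^{2c|t|}$. Hence
\[
\log|\tau(t)|\leq nr\sum_{k\geq0}\log\big(1+2^{-k}e^{2c|t|}\big)=O(1+|t|^2).
\]

Near a given $t^0$ the compression of $1+\mathsf K$ to $z^pH_+$ is invertible for large $p$. Its Schur complement is a finite matrix. The determinant of this matrix is $\tau$ times a non-vanishing function, and its kernel modulo $\epsilon^k$ is isomorphic to that of $T(e^{X_t})$. The latter kernel consists of the $\xi\in H_+$ with $e^{X_t}\xi\in H_-$. Such a $\xi$ is entire, since it lies in $e^{-X_t}H_-$ and $e^{-X_t}$ is holomorphic on $\CC^*$. So the kernel is the space of sections of $\cE_t$ modulo $\epsilon^k$, and \eqref{smith} applies.
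\end{proof}

For matrix functions $A=\sum A_kz^k$ and $A'=\sum A'_kz^k$, analytic on the circle, a computation in the monomial basis gives
\begin{equation}\label{hankel}
\Tr\,\sP A(1-\sP)A'\sP=\sum_{k>0}k\,\tr A_kA'_{-k}.
\end{equation}
In particular $c_{ba}:=\Tr\,[T_b,T_a]=\frac1{2\pi i}\oint\tr X_b\,dX_a$.

Where $\tau\neq0$, let $\sQ=T(e^{X_t})^{-1}\sP e^{X_t}$ be the projector onto $H_+$ along $e^{-X_t}H_-$. It satisfies
\[
\sP\sQ=\sQ,\qquad\sQ\sP=\sP,\qquad\pal_b\sQ=\sQ X_b(1-\sQ).
\]
We have $\pal_a\log\tau=\Tr(\sQ X_a|_{H_+}+\pal_a\mathsf B\,\mathsf B^{-1})$. The operator $-\pal_a\mathsf B\,\mathsf B^{-1}$ is $T_a$ conjugated by the $e^{-t_bT_b}$ with $b<a$. Each conjugation adds an operator of trace $-t_bc_{ba}$, because
\[
e^{-t_bT_b}T_ae^{t_bT_b}-T_a=-\int_0^{t_b}e^{-sT_b}[T_b,T_a]e^{sT_b}\,ds .
\]
Therefore
\begin{equation}\label{first}
\pal_a\log\tau=\Tr\,(\sQ-\sP)X_a\sP+\sum_{b<a}t_bc_{ba}.
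\end{equation}

\begin{prop}\label{A2}
The first derivatives of $\log\tau$ vanish at $t=0$. If $N\geq3$, or if $N=2$ and $a_1\leq a_2$, then
\[
\pal_{a_1}\cdots\pal_{a_N}\log\tau(0)=\oint_{|z_1|<\dots<|z_N|}
\langle X_{a_1}(z_1),\dots,X_{a_N}(z_N)\rangle\prod_{l=1}^N\frac{dz_l}{2\pi i}.
\]
This is a polynomial with integer coefficients in the coefficients of the $X_a$.
\end{prop}

\begin{proof}
The first claim follows from \eqref{first}. Put $Y_i=X_{a_i}$. Let $\sQ_{ij}=\sQ$ for $i<j$ and $\sQ_{ij}=\sQ-1$ for $i>j$. We claim that
\begin{equation}\label{wick}
\pal_{a_1}\cdots\pal_{a_N}\log\tau=(-1)^{N-1}\sum_{s\in S_N,\ s_1=1}
\Tr\,\sQ_{s_Ns_1}Y_{s_1}\sQ_{s_1s_2}Y_{s_2}\cdots\sQ_{s_{N-1}s_N}Y_{s_N}.
\end{equation}
Each product begins with $(\sQ-1)Y_1\sQ=(\sQ-1)\,[(1-\sP)Y_1\sP]\,\sQ$. The middle factor is a fixed operator of finite rank, so the traces exist and may be differentiated and rotated.

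For $N=2$, differentiating \eqref{first} gives $\Tr\,\sQ Y_2(1-\sQ)Y_1\sP=\Tr\,(1-\sQ)Y_1\sQ Y_2$, plus a constant that is absent when $a_1\leq a_2$. This is \eqref{wick}. Next,
\[
\pal_{a_{N+1}}\sQ_{ij}=-\sQ_{i,N+1}Y_{N+1}\sQ_{N+1,j}.
\]
So a further derivative inserts the index $N+1$ in every place of every cyclic order, and \eqref{wick} follows by induction.

At $t=0$ we have $\sQ=\sP$. In the monomial basis \eqref{wick} is then a finite sum of signed products of coefficients of the $Y_i$, which proves integrality. The operator $\sQ_{ij}$ becomes the Cauchy integral with kernel $1/(z_j-z_i)$, expanded in the region $|z_1|<\dots<|z_N|$. Substituting these kernels in \eqref{wick} gives the integral of \eqref{cyc}.
\end{proof}

\begin{prop}\label{A3}
Suppose that $e^{X_\lambda}=a_-a_+$, where $a_+=a_+^\lambda$ and $a_-$ are holomorphic and invertible on $\CC$ and on $\PP\setminus\{0\}$ respectively, and commute with all $X_a$. Then $\tau(t+\lambda)=c\,e^{\ell_\lambda(t)}\tau(t)$ with $c\neq0$ and $\ell_\lambda$ linear. For two such vectors $\lambda,\mu$,
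\begin{equation}\label{alt}
\ell_\lambda(\mu)-\ell_\mu(\lambda)=\frac1{2\pi i}\oint\tr\left[X_\mu(a_+^\lambda)^{-1}da_+^\lambda-X_\lambda(a_+^\mu)^{-1}da_+^\mu+X_\lambda\,dX_\mu\right].
\end{equation}
\end{prop}

\begin{proof}
We have $T(e^{X_{t+\lambda}})=T(a_-)T(e^{X_t})T(a_+)$ with invertible outer factors, and $\sQ(t+\lambda)=a_+^{-1}\sQ(t)a_+$. The operator $\sQ X_a|_{H_+}$ differs from $T_a$ by an operator of finite rank. So under $t\mapsto t+\lambda$ the trace in \eqref{first} increases by
\[
\Tr\left(T(a_+)^{-1}T_aT(a_+)-T_a\right)=-\Tr\,\sP a_+^{-1}(1-\sP)X_aa_+\sP=\frac1{2\pi i}\oint\tr X_aa_+^{-1}da_+,
\]
where the last step uses \eqref{hankel}. Hence
\[
\ell_\lambda(t)=\frac1{2\pi i}\oint\tr X_ta_+^{-1}da_++\sum_{b<a}\lambda_bt_ac_{ba}.
\]
Since $c_{ba}=-c_{ab}$, antisymmetrization gives \eqref{alt}.
\end{proof}

\end{document}
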